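\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fac}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\triv}{v_{\mathrm{triv}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
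\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{K-stability of log canonical minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Odaka's theorem on canonically polarized and Calabi--Yau varieties to log canonical good minimal models of any Kodaira dimension, polarized near the log canonical class. If the general fibre of the Iitaka fibration is klt, they are uniformly K-stable. Otherwise the stability threshold tends to zero, and we compute its first order term from the degenerations along log canonical places of the fibre. Both signs occur. We deduce a semi-log-canonical version and a complete numerical criterion for log canonical minimal surfaces. The proofs are algebraic.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Unless stated otherwise, $(X,B)$ is a projective log canonical (lc) pair of dimension $n$ with $B$ an effective $\Q$-divisor, and we write $K=K_X+B$.

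Odaka \cite{Oda12} proved that semi-log-canonical (slc) canonically polarized varieties and log terminal polarized Calabi--Yau varieties are K-stable. His theorem was extended to pairs in \cite{OS15} and made uniform in \cite{Der16}, \cite{BHJ17}.

\begin{Fac}\label{f:odaka}
{\rm (i)} If $K$ is ample, then $(X,B;K)$ is uniformly K-stable.

{\rm (ii)} If $K\equiv0$, then every polarization is K-semistable. It is uniformly K-stable if and only if $(X,B)$ is klt.
\end{Fac}

These are the two extreme kinds of minimal models. Smooth minimal models carry constant scalar curvature K\"ahler metrics in classes near the canonical class, by \cite{JSS19}, \cite{SD20}, \cite{Son20}. For singular ones, Hattori proved the following.

\begin{Fac}[\cite{Hat21}]\label{f:hattori}
If $(X,B)$ is klt, $K$ is nef and $H$ is ample, then $(X,B;K+\eps H)$ is uniformly K-stable for $0<\eps\ll1$.
\end{Fac}

The proof uses J-stability to show that the canonical divisor part of the Donaldson--Futaki invariant is only slightly negative. The loss is absorbed by the discrepancy term, because the alpha invariant is positive. For a pair which is not klt, the alpha invariant is zero and the discrepancy term can vanish. We treat such pairs here, and we shall see that Fact \ref{f:hattori} can fail for them.

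Assume that $(X,B)$ is a \emph{good} minimal model, that is, $K$ is semiample. The abundance conjecture says that this holds whenever $K$ is nef. It is known for $n\le3$, and a general proof, which we do not use, is announced in \cite{OAI26}. Let $f\colon X\to Y$ be the contraction defined by $K$. Put $\nu=\dim Y$ and $d=n-\nu$. In view of Fact \ref{f:odaka} we assume $\nu\ge1$. Fix an ample $\Q$-divisor $H$. For rational $\eps>0$ consider the \emph{stability threshold}
\[
\sigma(\eps)=\inf M(\cX,\cL)/\|\cL\|.
\]
Here $(\cX,\cL)$ runs over the nontrivial normal ample test configurations for $(X,K+\eps H)$, $M$ is the non-Archimedean Mabuchi functional of the pair, and $\|\cdot\|$ is the $L^1$-norm. K-semistability means $\sigma(\eps)\ge0$, and uniform K-stability means $\sigma(\eps)>0$.

By a \emph{crepant degeneration} we mean a normal test configuration $(\cZ,\cH)$ for $(X,H)$, with $\cH$ not required to be ample over $\A^1$, such that
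\begin{itemize}
\item $f$ extends to $\cZ\to Y\times\A^1$, and $\cH$ is ample over $Y\times\A^1$;
\item each component of $\cZ_0$ dominates $Y$, and induces on $X$ either the trivial valuation or an lc place of $(X,B)$.
\end{itemize}
Let $\|\cZ\|$ be the $L^1$-norm of the induced test configuration of the generic fibre of $f$. For a subvariety $Z\subset X$ of dimension $\nu+i$ which dominates $Y$, put
\[
h(Z)=\frac{H^{i+1}\cdot K^{\nu-1}\cdot Z}{(i+1)\,H^i\cdot K^\nu\cdot Z}.
\]
With intersection numbers taken on the compactification over $\PP^1$, define
\[
W(\cZ)=-\frac{\nu\,(\cH-h(X)K)^{d+2}\cdot K^{\nu-1}}{(d+1)(d+2)\,H^d\cdot K^\nu},
\qquad
w=\inf_{\cZ\text{ nontrivial}}\frac{W(\cZ)}{\|\cZ\|}.
\]
We can now state our main theorem.

\begin{Thm}[=Theorems \ref{t:exact} and \ref{t:limit}]\label{t:main}
Let $(X,B)$ and $H$ be as above.

{\rm (i)} If the general fibre of $f\colon(X,B)\to Y$ is klt, then there is $c>0$ such that $\sigma(\eps)\ge c$ for all small $\eps$.

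{\rm (ii)} Otherwise $w$ is finite and
\[
\lim_{\eps\to0}\sigma(\eps)/\eps=w.
\]
In particular, for all small $\eps$, $(X,B;K+\eps H)$ is uniformly K-stable if $w>0$ and K-unstable if $w<0$.

{\rm (iii)} In case {\rm (ii)}, suppose that only finitely many prime divisors over $X$ of log discrepancy zero dominate $Y$, as happens when the general fibre is plt. Then for all small $\eps$, every crepant degeneration is polarized by $K+\eps\cH$, and $\sigma(\eps)$ equals the infimum over these test configurations alone.
\end{Thm}

We claim no novelty for the stability in (i) when $(X,B)$ is klt or $K$ is big, since these cases are accessible to J-stability (cf.\ \cite[Section 8]{Hat21}). For klt Calabi--Yau fibrations over curves see also \cite{Hat22b}.

Up to normalization, $W$ is the subleading invariant of the fibration stability of Dervan and Sektnan \cite{DS21}, studied for singular fibrations in \cite{Hat22a}. The inequality $\limsup\sigma(\eps)/\eps\le w$ follows from their kind of expansion. The substance of (ii) is the opposite inequality. It concerns test configurations which vary with $\eps$ and need not map to $Y$. It is a counterpart, for minimal models, of their prediction that a stable fibration over a stable base has a K-semistable total space.

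The first consequence contains both parts of Odaka's theorem.

\begin{Cor}\label{c:slc}
Let $(X,B)$ be a projective slc pair with $K$ semiample, and let $H$ be ample. Let $(X_i,B_i)$ be the components of the normalization, with the conductor included in $B_i$. Assume that each of them has klt general fibre or has $w>0$. For small $\eps$ and $L=K+\eps H$, the following are equivalent:
\begin{enumerate}
\item $(X,B;L)$ is uniformly K-stable;
\item $(X,B;L)$ is K-semistable;
\item $(K\cdot L^{n-1}\cdot X_i)/(L^n\cdot X_i)$ does not depend on $i$.
\end{enumerate}
\end{Cor}

In Section \ref{s:curves} we determine the sign of $w$ when the fibres are curves. For lc minimal surfaces, Kodaira dimensions $0$ and $2$ are covered by Fact \ref{f:odaka} and Theorem \ref{t:main} (i). The remaining case has the following answer.

\begin{Cor}\label{c:surface}
Let $n=2$ and $\nu=1$. For all small $\eps$, $(X,B;K+\eps H)$ is K-semistable if and only if
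\[
2(H\cdot K)(H\cdot F)\ge(H^2)(K\cdot F)
\]
for every component $F$ of $\lfloor B\rfloor$. It is uniformly K-stable if and only if all these inequalities are strict.
\end{Cor}

We do not know whether (iii) holds without its finiteness hypothesis. When that hypothesis fails and $w=0$, we obtain only $\sigma(\eps)=o(\eps)$.

The proof replaces an arbitrary test configuration by a crepant degeneration. We keep the sections of low degree along $Y$ and add a multiple of the discrepancy divisor, as in the minimal model program of Li and Xu \cite{LX14}. An estimate of Izumi type shows that a bounded multiple leaves only lc places on the generic fibre. A theorem of Popa and Schnell \cite{PS14} bounds the degree in which the result is generated. Macaulay's inequality for Hilbert functions then compares the two Mabuchi invariants.

\section{K-stability of good minimal models}

We begin with the definitions, following \cite{BHJ17}. A \emph{valuation} is the trivial valuation $\triv$ of $\C(X)$ or a positive rational multiple of a divisorial one. Its log discrepancy for $(X,B)$ is $A(v)\ge0$. We call $v$ \emph{lc} if $A(v)=0$, and \emph{horizontal} if it is trivial on $\C(Y)$. Pullbacks are omitted from the notation.

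Let $(\cX,\cL)$ be a normal ample test configuration for $(X,L)$, and let $t$ be the coordinate of $\A^1$. If $E$ is a component of $\cX_0$ of multiplicity $b_E$, then $b_E^{-1}\ord_E$ is the Gauss extension of a valuation $v_E$. The log discrepancy of $E$ for $(X\times\A^1,B\times\A^1+X\times\{0\})$ is $b_EA(v_E)$ \cite[Section 4]{BHJ17}. We put $A_\cX=\sum_Eb_EA(v_E)E$, and likewise on any other normal equivariant model.

\begin{Def}
The entropy is $\Ent=(A_\cX\cdot\cL^n)/L^n$, and
\[
M(\cX,\cL)=\Ent+\frac{K\cdot\cL^n}{L^n}-\frac{n\,K\cdot L^{n-1}}{L^n}\cdot\frac{\cL^{n+1}}{(n+1)L^n}.
\]
The Duistermaat--Heckman (DH) measure is the limit distribution of the normalized weights. Its mean is $\cL^{n+1}/((n+1)L^n)$. We write $\|\cL\|$ for its mean absolute deviation from the mean, and $J$ for the top of its support minus the mean.
\end{Def}

By \cite[Theorem 7.9]{BHJ17}, $c_nJ\le\|\cL\|\le2J$ with $c_n>0$, and these vanish only if $\cX$ is trivial. By \cite[Proposition 8.2]{BHJ17}, $M$ and the Donaldson--Futaki invariant define the same stability notions. Note also that the mean absolute deviations of two probability measures on $\mathbb R$ differ by at most twice the $L^1$-distance of their distribution functions.

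We shall use three known theorems.

\begin{Fac}\label{f:tools}
{\rm (i) (\cite[Theorem 1.7]{PS14})} Let $g\colon V\to V'$ be a morphism of projective varieties, $(V,\Delta)$ lc, $k(K_V+\Delta)$ Cartier, and $\Lambda$ ample and globally generated on $V'$. Then $g_*\cO(k(K_V+\Delta))\otimes\Lambda^{k(\dim V'+1)}$ is $0$-regular, hence globally generated.

{\rm (ii) (\cite[Theorem 1.1]{HX13})} Let $(V,\Delta)$ be dlt and projective over a normal variety $V'$. Suppose that it has a good minimal model over an open subset whose preimage meets all strata of $\lfloor\Delta\rfloor$. Then it has one over $V'$.

{\rm (iii) (\cite[Section 1]{BC11}, \cite[Section 3]{BJ21})} Consider a linearly bounded multiplicative filtration of the section ring of a polarized variety. Its asymptotic mean weight is the limit, over sufficiently divisible $k$, of those of the filtrations generated by its degree $k$ part.
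\end{Fac}

Theorem \ref{t:main} is unaffected by scaling $H$, so let $H$ be Cartier. Composing $f$ with a finite map, we get $\pi\colon X\to\PP^\nu$ with $\Theta:=\pi^*\cO(1)\sim qK$ for some integer $q>0$. From now on
\[
L=H+K/\eps=H+r\Theta,\qquad r=1/(q\eps).
\]
Since $M$ is invariant under scaling of the polarization, $\sigma(\eps)=\inf M/(\eps\|\cL\|)$ over test configurations for $(X,L)$. The letter $C$ denotes constants which depend only on $(X,B)$, $H$ and $\pi$.

Let $S=\C[x_0,\dots,x_\nu]$ and $e_i=\dim S_i$. For $m>0$ consider the graded $S$-module
\[
R=R_m=\bigoplus_{i\ge0}H^0(X,mH+i\Theta),
\]
with associated sheaf $\cE=\pi_*\cO(mH)$. For large $m$, $\cE$ is $0$-regular, so $R$ is generated in degree $0$. Given a function $u$ on a set $\Sigma$ of valuations and $\lambda\in\mathbb Z$, let $R^\lambda(u)$ be the submodule spanned by the homogeneous $s$ with
\[
v(s)+mu(v)\ge\lambda\quad\text{for all }v\in\Sigma.
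\]

On a normal model dominating $\cX$ and $X\times\A^1$, write $\cL=L+D$ with $D$ supported over $0$. Let $\varphi(v)$ be the value on $D$ of the Gauss extension of $v$. The function $\varphi$ is bounded, and its maximum $\varphi(\triv)$ is the top of the support of the DH measure. We have
\[
H^0(mH+i\Theta+mD)=\bigoplus_\lambda t^{-\lambda}R^\lambda(\varphi)_i,
\]
and the finitely many $v_E$ of this model suffice to define $R^\lambda(\varphi)$.

Fix a log resolution $\tilde X$ of $(X,B)$. Let $F=\sum F_i$ be the sum of its prime divisors which have log discrepancy zero and dominate $Y$. For a horizontal $v$, let $Z$ be the smallest stratum of $F$ (possibly $\tilde X$) containing the centre of $v$. Let $v^\flat$ be the monomial valuation along $Z$ with weights $v(F_i)$. It is horizontal and lc, and $v=v^\flat$ if $v$ is lc. Our first lemma is close in spirit to \cite{BFJ14}.

\begin{Lem}\label{l:izumi}
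There is an integer $c_0>0$ such that for all $m$, all horizontal $v$ and all nonzero homogeneous $s\in R_m$,
\[
v^\flat(s)\le v(s)\le v^\flat(s)+c_0mA(v).
\]
Moreover, the $v^\flat$-initial form of $s$ has degree at most $c_0m$ in the local equations of the $F_i$ containing $Z$.
\end{Lem}

\begin{proof}
The first inequality holds for every function regular at the centre of $v$. For the rest, we pass to the geometric generic fibre $V$ of $\tilde X\to Y$ and regard $s$ as a section of $mH$. The coefficients of the crepant boundary on $V$ outside $F$ are less than $1$, so $A_{(V,F)}\le CA$.

Take $\Lambda$ on $V$ such that $\Lambda$, $\Lambda-H$ and all $\Lambda-F_i$ are very ample. Let $F_1,\dots,F_l$ be the components through a given closed point. Choose $d+1$ sections of $\Lambda$, general subject to the $i$-th one vanishing on $F_i$ for $1\le i\le l$. They define a finite map $\mu\colon V\to\PP^d$. Near the point, $\mu$ is an \'etale map to $\A^d$, and $F$ is the union of the $F_i=\{y_i=0\}$, $i\le l$. Finitely many such neighbourhoods cover $V$, so we may assume that $v$ is centred in this one.

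Multiply $s$ by a section of $m(\Lambda-H)$ not vanishing at the centre, and take the norm under $\mu$. This gives a nonzero polynomial $g(y)$ of degree at most $\delta=m\deg\mu$, and $s$ divides $\mu^*g$ locally. So the initial form of $s$ divides that of $\mu^*g$, which gives the degree bound. Also $v(s)-v^\flat(s)\le v(g)-v^\flat(g)$.

Scale $v$ so that $\omega_i=v(y_i)$ is an integer for $i\le l$, and put $\omega_i=0$ for $i>l$. Put $y_i'=t^{-\omega_i}y_i$. The Gauss extension of $v$ is centred on the affine space with coordinates $(y',t)$. Its log discrepancy for the divisor $\{t=0\}$ is $A_{\A^d}(v)-\sum\omega_i=A_{(V,F)}(v)$. The function $\tilde g=t^{-v^\flat(g)}g$ is a polynomial in $(y',t)$, and its restriction to $t=0$ is nonzero of degree at most $\delta$. By inversion of adjunction, $\{t=0\}+\delta^{-1}\operatorname{div}\tilde g$ is lc near $t=0$. Therefore $v(g)-v^\flat(g)\le\delta A_{(V,F)}(v)$.
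\end{proof}

The next lemma is a relative form of the familiar correspondence between lc places and weakly special test configurations (cf.\ \cite{BLX22}).

\begin{Lem}\label{l:exist}
Let $\Sigma\ni\triv$ be a finite set of horizontal lc valuations, $u\colon\Sigma\to\Q$, and $G^\lambda=R^\lambda(u)$. There is a crepant degeneration with
\[
H^0(\cZ,m\cH+i\Theta)=\bigoplus_\lambda t^{-\lambda}G^\lambda_i
\]
for all sufficiently divisible $m$ and all $i\ge0$. Every crepant degeneration arises in this way.
\end{Lem}

\begin{proof}
The last assertion follows from normality. For the first, we may subtract a constant and assume $u<-1$. Take an equivariant log resolution $\cY\to X\times\A^1$ on which every $v\in\Sigma$ is some $v_E$. Let $\Gamma$ be the strict transform of $B\times\A^1$, plus, with coefficient one, all prime divisors which are exceptional or lie in $\cY_0$. Then
\begin{equation}\label{e:adj}
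K_\cY+\Gamma\sim_\Q K+A_\cY+E',
\end{equation}
where $E'$ is effective, exceptional, and has no component in $\cY_0$. Thus $E'$ does not affect the spaces of sections considered below.

Put $u(v_E)=-1$ for $v_E\notin\Sigma$, and $D=\sum b_Eu(v_E)E$. For general $H'\sim_\Q H$ and small rational $c>0$, the boundary $\Delta=\Gamma+cD+cH'$ is dlt, and no stratum of $\lfloor\Delta\rfloor$ lies in $\cY_0$. Over $Y\times\Gm$ it has a good minimal model, with lc model $X\times\Gm$. By Fact \ref{f:tools} (ii) it has an lc model $\cZ$ over $Y\times\A^1$. This is the relative ample model of $H+D+(A_\cY+E')/c$, and we let $\cH$ be the image of this divisor.

Its sections are the $t^{-\lambda}s$ with $v_E(s)+m(u(v_E)+A(v_E)/c)\ge\lambda$ for all $E$. If $v_E\notin\Sigma$, the condition at $\triv$ implies the condition at $v_E$ with strict inequality. Such an $E$ therefore imposes no condition, lies in the fixed part, and is contracted.
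\end{proof}

We call $G^\lambda$ the \emph{filtration} of $\cZ$, and write $\cG^\lambda\subset\cE$ for the associated sheaves. By the lemma, nontrivial crepant degenerations exist exactly when the general fibre is not klt. They are nontrivial on the generic fibre, so they have $\|\cZ\|>0$. Trivial ones have $W=0$.

\begin{Lem}\label{l:slope}
{\rm (i)} There is an integer $a>0$, independent of $\cZ$, $m$ and $\lambda$, such that $R/G^\lambda$ has a finite filtration whose quotients are graded submodules of $S(am)$. In particular $\dim Q_i\le(\rk Q)\,e_{i+am}$ for every graded submodule $Q\subset R/G^\lambda$.

{\rm (ii)} Suppose that there are only finitely many horizontal lc divisors over $X$. Then there is an integer $c_1$, independent of $\cZ$, $m\gg0$ and $\lambda$, such that $\cG^\lambda$ is $c_1m$-regular. Moreover $\cH+r\Theta$ is ample over $\A^1$ for $r>c_1$.
\end{Lem}

\begin{proof}
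(i) The property passes to submodules and extensions. So it suffices to treat a graded piece of $R$ for one horizontal lc valuation $v=v^\flat$, with stratum $Z$. Write $\Gamma_*(Z,D)=\bigoplus_{i\ge0}H^0(Z,D+i\Theta)$. By Lemma \ref{l:izumi}, taking initial forms embeds the piece into a sum of modules $\Gamma_*(Z,mH-\sum l_iF_i)$ with $l_i\ge0$ and $\sum l_i\le c_0m$. For a fixed sufficiently ample $\Lambda$ on $\tilde X$, each of these embeds into $\Gamma_*(Z,l\Lambda)$ with $l=(1+c_0)m$.

If $\dim Z>\nu$, filter by the order of vanishing along a fixed general $Z'\in|\Lambda|_Z|$. The order is at most $l$, as one sees on the fibres of $Z\to\PP^\nu$, and the quotients embed into $\Gamma_*(Z',l\Lambda)$. So we may assume $\dim Z=\nu$. Then $\Theta|_Z$ is big, so $\pi_*\cO_Z(l\Lambda)\subset(\pi_*\cO_Z)(Cl)$. Finally the torsion-free sheaf $\pi_*\cO_Z$ embeds into a sum of copies of $\cO(C)$.

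(ii) We may assume that all these divisors occur among the $F_i$. If $\cG^\lambda\ne0$, then $\cG^\lambda=\pi_*\cO_{\tilde X}(mH-\sum l_iF_i)$ with $0\le l_i\le c_0m$. Let $\tilde B$ be the strict transform of $B$ plus the reduced exceptional divisor. Take a general $H'\in|mH|$ and $k=qc_0m$. Apply Fact \ref{f:tools} (i) to the boundary $\tilde B+k^{-1}(H'-\sum l_iF_i)$. It shows that $\cG^\lambda$ is $(k/q+k(\nu+1))$-regular, which defines $c_1$. Hence $\cH+c_1\Theta$ is semiample over $\A^1$. As $\cH+r\Theta$ is ample for $r\gg0$, it is ample for $r>c_1$.
\end{proof}

From now on $m$ tends to infinity through sufficiently divisible integers, and $j=mr$. For numbers $y^\lambda$ depending on $m$ and $\lambda$, we write
\[
[y]=\frac1{m\,h^0(mL)}\sum_{\lambda\le0}y^\lambda.
\]
\emph{Relations involving these brackets are understood up to $o(1)$ as $m\to\infty$}, all other data being fixed. We often drop the index $\lambda$.

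We now attach a crepant degeneration to an arbitrary test configuration.

\begin{Prop}\label{p:flow}
Let $(\cX,\cL)$ be a normal ample test configuration for $(X,L)$ with $\max\varphi=0$, and put $N^\lambda=R^\lambda(\varphi)$. Let $\zeta>0$ and $r_0\in\Q_{>0}$, and put
\[
j_0=mr_0,\qquad j_1=j_0+mc_0(\nu+2+1/q).
\]
There are a crepant degeneration whose filtration $G^\lambda$ vanishes for $\lambda>0$, and submodules $U^\lambda\subset G^\lambda$ and $N_+^\lambda\supset N^\lambda+U^\lambda$ defined by finitely many valuations, with the following properties.

{\rm (i)} $U^\lambda_{j_1}$ generates $\cG^\lambda(j_1)$ at the generic point of $\PP^\nu$.

{\rm (ii)} $[\dim(N_+/N)_j]\le c_0\Ent$.

{\rm (iii)} If $z^\lambda$ is the rank of the submodule of $R/G^\lambda$ generated by the image of $N^\lambda_{j_0}$, then $[z\,e_j]\le\zeta$.
\end{Prop}

\begin{proof}
Fix a large divisible $k$. The sections $t^{-\lambda}s$ with $s\in R_k^\lambda(\varphi)_{kr_0}$ define an ideal on $X\times\A^1$, cosupported over $0$. Take an equivariant log resolution $\cY$ which dominates $\cX$ and on which this ideal becomes $\cO(kD')$. Then $H+r_0\Theta+D'$ is semiample over $\A^1$. The function attached to $D'$ is
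\[
\psi(v)=k^{-1}\max\{\lambda-v(s): 0\ne s\in R_k^\lambda(\varphi)_{kr_0}\}\le\varphi(v).
\]
Let $\Sigma'$ be the set of all $v_E$ with $E\subset\cY_0$, and let $\Sigma$ be the subset of horizontal lc ones. Define
\begin{gather*}
G^\lambda=R^\lambda(\psi|_\Sigma),\qquad U^\lambda=R^\lambda((\psi+c_0A)|_{\Sigma'}),\\
N_+^\lambda=R^\lambda((\varphi+c_0A)|_{\Sigma'}).
\end{gather*}
The inclusions are clear, and Lemma \ref{l:exist} provides the crepant degeneration.

(i) We first show that $G^\lambda/U^\lambda$ is torsion. Let $s\in G^\lambda$ be homogeneous and let $v$ be horizontal. The Gauss extension of $v^\flat$ is an lc place. So its centre on $\cY$ is a stratum of the divisors of log discrepancy zero, and it dominates $Y$. Hence every component $E\subset\cY_0$ containing this centre has $v_E\in\Sigma$. Thus $\operatorname{div}(t^{-\lambda}s)+mD'$ is effective at the generic point of the centre, and $v^\flat(s)+m\psi(v^\flat)\ge\lambda$. Lemma \ref{l:izumi}, applied to $R_k$, gives $\psi(v^\flat)\le\psi(v)+c_0A(v)$. Therefore
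\[
v(s)+m(\psi(v)+c_0A(v))\ge\lambda.
\]
The conditions at the non-horizontal $v\in\Sigma'$ hold after multiplying $s$ by a suitable nonzero element of $S$. So $G^\lambda/U^\lambda$ is torsion.

Next, compactify $\cY$ over $\PP^1$. After adding a multiple of the fibre $\cY_\infty$, the divisor $c_0^{-1}(H+r_0\Theta+D')$ is semiample. Let $\Delta$ be a general member of its $\Q$-linear system. Then $(\cY,\Gamma+\Delta)$ is lc, and by \eqref{e:adj} we have over $\A^1$
\[
c_0(K_\cY+\Gamma+\Delta)\sim_\Q H+(r_0+c_0/q)\Theta+D'+c_0A_\cY+c_0E'.
\]
Apply Fact \ref{f:tools} (i) to the map to $\PP^\nu\times\PP^1$, the bundle $\cO(1,1)$ and the multiple $mc_0$. It shows that the sheaf on $\PP^\nu\times\A^1$ attached to $\bigoplus t^{-\lambda}U^\lambda$ is generated by $\bigoplus t^{-\lambda}U^\lambda_{j_1}$. Taking weight spaces, the sheaf of $U^\lambda$ is generated by $U^\lambda_{j_1}$. This proves (i).

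(ii) For $c\gg0$, the divisor $\cL_c=\cL+c\cY_\infty$ is nef and big, and
\[
\sum_\lambda\dim(N_+^\lambda/N^\lambda)_j=h^0(m\cL_c+mc_0A_\cY)-h^0(m\cL_c).
\]
Fujita approximation and the Khovanskii--Teissier inequality \cite{Laz04} give
\[
\operatorname{vol}(\cL_c+c_0A_\cY)\le\frac{(\cL_c^{n+1}+c_0A_\cY\cdot\cL^n)^{n+1}}{(\cL_c^{n+1})^n}.
\]
As $c\to\infty$, the right side minus $\cL_c^{n+1}$ tends to $(n+1)c_0L^n\Ent$. This proves (ii).

(iii) On the generic fibre of $f$, let $V_m^\lambda$ be the $\C(Y)$-span of $R_m^\lambda(\varphi)_{mr_0}$. This is a linearly bounded multiplicative filtration of the section ring of $H$, and it does not depend on $k$. The filtration induced by $G$ on the generic fibre is multiplicative and contains $V_k$. So it contains the filtration $V'\subset V$ generated by $V_k$. Thus $z^\lambda\le\deg(Y/\PP^\nu)\dim(V_m^\lambda/V_m'^{\,\lambda})$, and $[z\,e_j]$ is at most the difference of the asymptotic mean weights of $V$ and $V'$. By Fact \ref{f:tools} (iii), this is less than $\zeta$ for suitable $k$.
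\end{proof}

To compare Mabuchi invariants we use Hilbert functions. Let $\ell\in S_1$ be general, chosen after $m$, and let a bar denote reduction modulo $\ell$. The form $\ell$ is a nonzerodivisor on $R/R^\lambda(u)$ when $u$ has finite domain. So $\bar N$, $\bar N_+$ and $\bar G$ are submodules of $\bar R$. Put $\bar e_i=\dim\bar S_i$, so that $\nu e_i=(i+1)\bar e_{i+1}$. For a finitely generated, nonnegatively graded $\bar S$-module $Q$, define
\[
|Q|=\sum_{i\le j}\dim Q_i,\qquad \partial Q=\nu|Q|-(j+1)\dim Q_{j+1}.
\]
Both are additive in exact sequences, and $\partial\bar S=0$. We abbreviate $[\,|Q|\,]$ to $[Q]$.

\begin{Lem}\label{l:mac}
Let $0\le l\le j/2$.

{\rm (i)} For a graded ideal $I\subset\bar S$, the ratio $\dim I_i/\bar e_i$ is nondecreasing.

{\rm (ii)} If $Q$ is generated in degrees $\le l$, then $\partial Q\ge-2\nu(l/j)|Q|$.

{\rm (iii)} Suppose that $Q$ is generated in degrees $\le l$ over a subring generated by $\nu-1$ independent linear forms. Then
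\[
\partial Q\ge(1-2\nu l/j)|Q|,\qquad |Q|\ge\mult(Q)\frac{(j-l)^{\nu-1}}{(\nu-1)!},
\]
where $\mult(Q)=\lim_{i\to\infty}(\nu-1)!\,i^{1-\nu}\sum_{i'\le i}\dim Q_{i'}$.
\end{Lem}

\begin{proof}
Part (i) is a weak form of Macaulay's theorem, valid in any number $b$ of variables. We may assume that $I$ is monomial. Give the pair of monomials $(g,x_pg)$ the weight $\deg_{x_p}(x_pg)$. Counting the pairs with $g\in I_i$ in two ways yields $(i+b)\dim I_i\le(i+1)\dim I_{i+1}$, as required.

Now take a module over $b$ variables generated in degrees $\le l$, and filter its part of degree $\ge l$ by cyclic modules. It follows that its Hilbert function divided by $\binom{i-l+b-1}{b-1}$ is nonincreasing for $i\ge l$. Apply this to $Q\otimes\C[\ell]$, whose Hilbert function is $\sum_{i'\le i}\dim Q_{i'}$. We get $\dim Q_{j+1}\le(b-1)|Q|/(j+1-l)$, with $b=\nu+1$ in (ii) and $b=\nu$ in (iii). This gives the bounds on $\partial Q$. Letting $i\to\infty$ gives the bound on $|Q|$.
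\end{proof}

Expanding $L^n$ in powers of $1/\eps$, we find
\[
0\le\kappa:=\nu-\frac{n\,K\cdot L^{n-1}}{\eps L^n}=\nu h(X)\eps+O(\eps^2).
\]

\begin{Lem}\label{l:formula}
If $\varphi\le0$ and $N^\lambda=R^\lambda(\varphi)$, then $[\bar R/\bar N]$ is minus the mean of the DH measure, and
\[
M/\eps=\Ent/\eps+[\partial(\bar R/\bar N)]-\kappa[\bar R/\bar N].
\]
In particular $\sigma(\eps)\ge-C\eps$.
\end{Lem}

\begin{proof}
Let $\cX'$ be the normalized graph of $\cX\dashrightarrow X\times\A^1$. For $i=0,1$, the sum $\sum_{\lambda\le0}\dim(R/N^\lambda)_{j+i}$ is minus the degree of the direct image of $m\cL+i\Theta$ on $\PP^1$. The higher cohomology of this bundle on $\cX'$ has dimension $O(m^{n-1})$, because $\cL$ is ample on $\cX$ and $\cX'\to\cX$ is an isomorphism outside a subset of $\cX_0$ of dimension $\le n-1$. Riemann--Roch gives
\[
[\bar R/\bar N]=-\frac{\cL^{n+1}}{(n+1)L^n},\qquad
[(j+1)\dim(\bar R/\bar N)_{j+1}]=-\frac{r\Theta\cdot\cL^n}{L^n}.
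\]
The formula follows. Finally, normalize $\max\varphi=0$. Then $[\bar R/\bar N]=J$, and $\partial(\bar R/\bar N)\ge0$ by Lemma \ref{l:mac} (ii). So $M/\eps\ge-\kappa J\ge-C\eps\|\cL\|$.
\end{proof}

We now fix the setting of both main proofs. Let $\eta_0>0$ be a sufficiently small rational constant, depending only on $(X,B)$, $H$ and $\pi$. Let $\eta$ be rational with
\[
0<\eta\le\eta_0,\qquad\eps\le\eta^{\nu+1}.
\]
Apply Proposition \ref{p:flow} with $r_0=\eta r$, and let $\cZ$ be the resulting crepant degeneration. Then $j_0=\eta j$, $j_1\le2\eta j$ and $j_0/j_1\ge1-C\eta$.

Let $\Pi\subset\PP^\nu$ be the hyperplane $\ell=0$. Define a submodule $\hat G\supset\bar G$ of $\bar R$ by
\[
\hat G_i=\begin{cases}\bar G_i&(i\le j_0),\\
\ker\bigl(\bar R_i\to H^0(\Pi,(\cE/\cG)(i)|_\Pi)\bigr)&(i>j_0).\end{cases}
\]
Let $U'\subset\bar G\cap\bar N_+$ be generated by the image of $U_{j_1}$. Put
\begin{gather*}
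N'=\bar N\cap\hat G,\qquad N''=N'+U',\\
P=\bar R/N'',\qquad Q=\bar N/N',\qquad Q'=N''/N'.
\end{gather*}
In every degree,
\begin{equation}\label{e:split}
\dim(\bar R/\bar N)_i=\dim P_i+\dim Q'_i-\dim Q_i.
\end{equation}

\begin{Prop}\label{p:key}
In this setting,
\[
M/\eps\ge[\partial P]-\kappa[P]+\tfrac12\eta^\nu([Q]+[Q'])-2\nu\zeta.
\]
\end{Prop}

\begin{proof}
The module $Q'\cong U'/(U'\cap\bar N)$ embeds into $\bar N_+/\bar N$, so $[Q']\le c_0\Ent$. It is generated in degree $j_1$, so $\partial Q'\ge-\nu|Q'|$. Since $\kappa\le\nu$ and $\eps$ is small,
\begin{equation}\label{e:Qprime}
\Ent/\eps+[\partial Q']-\kappa[Q']\ge[Q'].
\end{equation}

The module $Q$ is a quotient of the reduction of the torsion-free module $N/(N\cap G)\subset R/G$. So Lemma \ref{l:slope} (i) gives
\[
\sum_{i\le j_0}\dim Q_i\le\dim\bigl(N/(N\cap G)\bigr)_{j_0}\le z\,e_{j_0+am}\le z\,e_j.
\]
In degrees $i>j_0$, $Q$ embeds into the module of sections of $(\cE/\cG)|_\Pi$. As $\Pi$ is general, this sheaf has a filtration whose quotients are subsheaves of $\cO_\Pi(am)$. By Lemma \ref{l:mac} (i), $\dim Q_i/\bar e_{i+am}$ is nondecreasing for $i>j_0$. Using $e_{j_0+am}\ge\eta^\nu e_{j+am}$, we obtain
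\begin{align*}
\nu(|Q|-z\,e_j)&\le\frac{\nu(e_{j+am}-e_{j_0+am})}{\bar e_{j+1+am}}\dim Q_{j+1}\\
&\le(1-\eta^\nu)(j+1+am)\dim Q_{j+1}\\
&\le(1-\tfrac12\eta^\nu)(j+1)\dim Q_{j+1}.
\end{align*}
The last step holds because $am/j=aq\eps\le\frac12\eta^\nu$. Hence $-\partial Q\ge\frac12\eta^\nu|Q|-2\nu z\,e_j$. Combine this with \eqref{e:split}, \eqref{e:Qprime}, Lemma \ref{l:formula} and $\kappa\ge0$.
\end{proof}

To estimate $\partial P$ we use a standard property of regularity. Let $\mathcal F$ be an $l$-regular sheaf on $\PP^\nu$ with $l\ge0$, and let $p$ be a general point, with ideal $I_p\subset S$. Restricting successively to $\nu$ general hyperplanes shows that
\begin{equation}\label{e:fibre}
\bigl(\Gamma_*\mathcal F/I_p\Gamma_*\mathcal F\bigr)_i\cong\mathcal F(i)\otimes\C(p)\qquad(i>l),
\end{equation}
where $\Gamma_*\mathcal F=\bigoplus_{i\ge0}H^0(\mathcal F(i))$. Below, $p$ is a general point of $\Pi$. Then $U_{j_1}$ spans the fibre of $\cG(j_1)$ at $p$, by Proposition \ref{p:flow} (i).

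Our first theorem gives parts (i) and (iii) of Theorem \ref{t:main}.

\begin{Thm}\label{t:exact}
Suppose that there are only finitely many horizontal lc divisors over $X$. For small $\eps$, let $\sigma^{\rm cr}(\eps)$ be the infimum of $M(\cZ,K+\eps\cH)/\|K+\eps\cH\|$ over the nontrivial crepant degenerations, with $\inf\emptyset=+\infty$. There is $c>0$ such that for all small $\eps$,
\[
\sigma^{\rm cr}(\eps)\ge\sigma(\eps)\ge\min\{c,\sigma^{\rm cr}(\eps)\}.
\]
Consequently, for small $\eps$, we have $\sigma(\eps)\ge c$ if the general fibre is klt, and $\sigma(\eps)=\sigma^{\rm cr}(\eps)$ otherwise.
\end{Thm}

\begin{proof}
Take $\eta=\eta_0$, and $\eps$ so small that $r_0>c_1$. By Lemma \ref{l:slope} (ii), all the $K+\eps\cH$ are ample. This gives the first inequality. The same lemma shows that $\cG$ is $j_0$-regular. Hence $(R/G)_i=H^0((\cE/\cG)(i))$ for $i\ge j_0$, and so $\hat G=\bar G$.

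Therefore $P$ has the submodule $T=\bar G/N''$, with quotient $\bar R/\bar G$. By \eqref{e:fibre} for $\cG$, the module $T/I_pT$ vanishes in degrees $\ge j_1$. By the graded Nakayama lemma, Lemma \ref{l:mac} (iii) applies to $T$ with $l=j_1$. So $\partial T-\kappa|T|\ge\frac12|T|$.

Put $\cL'=\cH+r\Theta$. The test configuration $(\cZ,\cL')$ has entropy zero. Proposition \ref{p:key}, and Lemma \ref{l:formula} for $(\cZ,\cL')$, give
\[
M(\cX,\cL)/\eps\ge M(\cZ,\cL')/\eps+\tfrac12\eta^\nu([Q]+[Q']+[T])-2\nu\zeta.
\]
By \eqref{e:split}, the distribution functions of the two DH measures have $L^1$-distance at most $[Q]+[Q']+[T]$.

Put $c=\eta^\nu/4$ and $\sigma'=\min\{c,\sigma^{\rm cr}(\eps)\}$. By Lemma \ref{l:formula}, $|\sigma'|\le c$ for small $\eps$. Thus
\[
M(\cX,\cL)/\eps-\sigma'\|\cL\|\ge M(\cZ,\cL')/\eps-\sigma'\|\cL'\|-2\nu\zeta\ge-2\nu\zeta.
\]
Since $\zeta$ is arbitrary, $\sigma(\eps)\ge\sigma'$. If the general fibre is klt, then $\sigma^{\rm cr}(\eps)=+\infty$. Otherwise $\sigma^{\rm cr}(\eps)<c$ for small $\eps$, by the direct computation \eqref{e:expand} below.
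\end{proof}

The second theorem allows arbitrary lc singularities on the fibre.

\begin{Thm}\label{t:limit}
Suppose that the general fibre is not klt. Then $w$ is finite and $\sigma(\eps)/\eps\to w$. Moreover $\sigma(\eps)\ge w\eps-C\eps^{1+1/(\nu+1)}$ for small $\eps$.
\end{Thm}

\begin{proof}
\emph{Step 1: a fixed crepant degeneration.} Normalize $\cZ$ so that $G^\lambda=0$ for $\lambda>0$, and put
\[
\alpha=-\frac{\cH^{d+1}\cdot K^\nu}{(d+1)H^d\cdot K^\nu},\qquad
\beta=-\frac{\cH^{d+2}\cdot K^{\nu-1}}{(d+1)(d+2)H^d\cdot K^\nu}.
\]
Then $W=\nu(\beta-h(X)\alpha)$. The DH measure of the generic fibre is supported in $(-\infty,0]$ and has mean $-\alpha$. So $\|\cZ\|\le2\alpha$.

Let $\rho^\lambda=\rk(R/G^\lambda)$, and define $\delta^\lambda$ by
\[
\dim(R/G^\lambda)_i=\rho^\lambda e_i+\delta^\lambda\frac{i^{\nu-1}}{(\nu-1)!}+o(i^{\nu-1})\qquad(i\to\infty).
\]
For $i\gg m\gg0$, the sum of the left side over $\lambda\le0$ is $\chi(X,mH+i\Theta)$ minus the Euler characteristic of $m\cH+i\Theta$ on the compactification of $\cZ$. Comparing the coefficients of $i^\nu$ and $i^{\nu-1}$ gives
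\[
\sum_{\lambda\le0}\rho^\lambda=(\alpha+o(1))\,m\rk R,\qquad
\sum_{\lambda\le0}\delta^\lambda=(\beta/q+o(1))\,m^2\rk R.
\]
Put $\theta=\lim_m e_j\rk R/h^0(mL)$, so that $1-C\eps\le\theta\le1$. Then
\begin{equation}\label{e:RR}
[\rho\,e_j]=\theta\alpha,\qquad\bigl[\delta\,j^{\nu-1}/(\nu-1)!\bigr]=\theta\eps\nu\beta.
\end{equation}

Since the entropy vanishes, $M(\cZ,\cH+xK)$ is, for $x\gg0$, the derivative in $x$ of the rational function
\begin{equation}\label{e:mean}
\frac{(\cH+xK)^{n+1}}{(n+1)(H+xK)^n}=-\alpha-\frac Wx+O(x^{-2}).
\end{equation}
We have $\rho\,e_j\le\dim(R/G)_j\le\rho\,e_{j+am}$, by generation in degree $0$ and Lemma \ref{l:slope} (i). So $\|\cH+xK\|\to\|\cZ\|$ as $x\to\infty$. For each fixed nontrivial $\cZ$ we conclude that
\begin{equation}\label{e:expand}
\frac{M(\cZ,K+\eps\cH)}{\|K+\eps\cH\|}=\eps\,\frac{W(\cZ)}{\|\cZ\|}+o(\eps).
\end{equation}
Hence $\limsup\sigma(\eps)/\eps\le w<+\infty$. Lemma \ref{l:formula} then shows $w>-\infty$.

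\emph{Step 2: the module $P$.} Return to the setting of Proposition \ref{p:key}. Choose $\rho$ elements of degree $0$ in $R$ which form a basis of the fibre of $\cE/\cG$ at $p$. They are independent at the generic point of $\Pi$. So they generate a free $\bar S$-submodule in each of $P$, $\bar R/\hat G$ and $\bar R/\bar G$. Call the respective quotients $T$, $T'$ and $T''$. Both $T$ and $T''$ surject onto $T'$.

By \eqref{e:fibre} for $\cE$, all three vanish modulo $I_p$ in degrees $\ge j_1$. So Lemma \ref{l:mac} (iii) applies to them with $l=j_1$. In particular
\begin{equation}\label{e:P}
[P]=\theta\alpha+[T],\qquad\partial P=\partial T\ge(1-C\eta)|T|.
\end{equation}

By definition $\mult(T'')=\delta$. If $\nu\ge2$, then $\mult(T')=\delta$, because $T'$ and $T''$ agree in large degrees. If $\nu=1$, then $\dim T''_i$ is nonincreasing, vanishes for $i\ge j_1$, and equals $\dim T'_i$ for $i\le j_0$. So $\mult(T')\ge(j_0/j_1)\delta$. In both cases $\mult(T)\ge(1-C\eta)\delta$. By Lemma \ref{l:mac} (iii) and \eqref{e:RR},
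\begin{equation}\label{e:T}
[T]\ge(1-C\eta)\,\eps\nu\beta.
\end{equation}

\emph{Step 3: the lower bound.} From \eqref{e:split} and \eqref{e:P} we get $\theta\alpha\le J+[Q]$. The distribution function for the generic fibre of $\cZ$ is the limit of $\rho^\lambda/\rk R$. Hence \eqref{e:split} also gives
\[
\bigl|\,\|\cL\|-\|\cZ\|\,\bigr|\le2\bigl([Q]+[Q']+[T]+(1-\theta)\alpha\bigr).
\]
Insert this and \eqref{e:P} into Proposition \ref{p:key}. Since $\eps\le\eta^{\nu+1}$, we find
\begin{align*}
M/\eps-\eps w\|\cL\|\ge{}&(1-C\eta)[T]-\eps\bigl(\nu h(X)\alpha+w\|\cZ\|\bigr)\\
&-C\eps^2\alpha+\tfrac14\eta^\nu[Q]-2\nu\zeta.
\end{align*}
By the definition of $w$ we have $\nu\beta\ge\nu h(X)\alpha+w\|\cZ\|$, and the right side is at most $C\alpha$ in absolute value. So \eqref{e:T} yields
\[
M/\eps-\eps w\|\cL\|\ge-C\eps\eta\alpha+\tfrac14\eta^\nu[Q]-2\nu\zeta\ge-C\eps\eta J-2\nu\zeta.
\]
Let $\zeta\to0$ and use $J\le C\|\cL\|$. This gives $\sigma(\eps)\ge w\eps-C\eps\eta$. It remains to take $\eta$ between $\eps^{1/(\nu+1)}$ and $2\eps^{1/(\nu+1)}$.
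\end{proof}

\begin{proof}[Proof of Corollary \ref{c:slc}]
For slc pairs, uniform K-stability means that the Donaldson--Futaki invariant is at least a positive multiple of $J=\sum p_iJ_i$. Here $p_i=(L^n\cdot X_i)/L^n$, and the index $i$ refers to the normalized test configuration induced on $X_i$. Clearly (1) implies (2). That (2) implies (3) is a theorem of Hattori \cite{Hat21}, valid for every polarized deminormal pair.

Assume (3). Passing to the normalization, with the conductor in the boundary, does not increase the Donaldson--Futaki invariant (see \cite[Section 2]{Hat22a}). By (3), the invariant is therefore at least $\sum p_iM_i$. Each $(X_i,B_i;L)$ is uniformly K-stable for small $\eps$, by Theorem \ref{t:main}, or by Fact \ref{f:odaka} (ii) if $K|_{X_i}\equiv0$. This proves (1).
\end{proof}

\section{Stable and unstable minimal models fibred in curves}\label{s:curves}

Let $d=1$. The horizontal lc divisors over $X$ are then the components $F_i$ of $\lfloor B\rfloor$ which dominate $Y$. Assume that there is at least one, and put
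\[
\gamma=\min_i h(F_i)-h(X).
\]

\begin{Prop}\label{p:curve}
We have $w\le\nu\gamma/2$, with equality if $\gamma\ge0$. In particular $w$ and $\gamma$ have the same sign.
\end{Prop}

\begin{proof}
Let $\cZ$ be a crepant degeneration with top weight $0$. Cutting by $\nu-1$ general members of $|\Theta|$ divides $W$ by $\nu$, and preserves $\|\cZ\|$ and $\gamma$. Adding the same multiple of $K$ to $H$ and $\cH$ changes none of these. So we may compute on a normal surface, with $\nu=1$ and $\cH$ ample. We work on a resolution of this surface.

The part of normalized weight $\ge x$ of the filtration, for $x<0$, is given by vanishing along an effective divisor $D_x$ supported on $\sum F_i$. Let $P_x$ be the positive part of the Zariski decomposition of $H-D_x$. Since $\cH$ is ample, the global sections of its multiples span those on the generic fibre. So the negative part is vertical. Put $e=H\cdot K$ and $p_x=P_x\cdot K=e-D_x\cdot K$. The means of the DH measures of the generic fibre and of the surface give
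\[
\alpha=\int_{-\infty}^0\Bigl(1-\frac{p_x}e\Bigr)dx,\qquad\beta=\frac1{2e}\int_{-\infty}^0(H^2-P_x^2)\,dx.
\]
As $H^2=2e\,h(X)$, it follows that
\[
W=\frac1e\int_{-\infty}^0\Bigl(h(X)p_x-\frac{P_x^2}2\Bigr)dx.
\]

The class $P_x-(p_x/e)H$ is orthogonal to $K$, so its square is nonpositive by the Hodge index theorem. Together with $P_x\cdot H\le H^2-D_x\cdot H$, this gives
\[
h(X)p_x-\frac{P_x^2}2\ge\frac{p_x}e\,D_x\cdot(H-h(X)K)\ge\gamma\,\frac{p_x}e\,(e-p_x).
\]
Thus $W\ge\gamma\int\Phi(1-\Phi)\,dx$, where $\Phi=1-p_x/e$ is the distribution function for the generic fibre. The integral is half the mean distance between two independent samples, so it is at least $\|\cZ\|/2$. If $\gamma\ge0$, we get $W\ge\gamma\|\cZ\|/2$.

For the upper bound, let $F_i$ attain the minimum. Apply Lemma \ref{l:exist} with $u(\triv)=0$ and $u(\ord_{F_i})=-c$ for small $c>0$. Then $D_x=\max\{x+c,0\}F_i$, so $\alpha=c^2(K\cdot F_i)/(2e)$ and $\|\cZ\|=2\alpha+O(c^3)$. From $P_x^2\ge(H-D_x)^2$ we get $W\le\gamma\alpha+O(c^3)$. Let $c\to0$.
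\end{proof}

\begin{proof}[Proof of Corollary \ref{c:surface}]
A vertical component of $\lfloor B\rfloor$ always satisfies the strict inequality. If there is no horizontal one, Theorem \ref{t:main} (i) applies. Otherwise the inequalities say $\gamma\ge0$, and the strict ones say $\gamma>0$. For $\gamma\ne0$, apply Proposition \ref{p:curve} and Theorem \ref{t:limit}.

Let $\gamma=0$, so that $w=0$. Since $\nu=1$, the function \eqref{e:mean} equals $-(\alpha x+\beta)/(x+h(X))$. Hence
\[
M(\cZ,K+\eps\cH)=\frac{\eps^2\,W(\cZ)}{(1+h(X)\eps)^2}\ge0
\]
for every crepant degeneration, and $\sigma(\eps)\ge0$ by Theorem \ref{t:exact}. On the other hand, with top weight $0$,
\[
\|\cH+K/\eps\|\ge c_nJ\ge c_n\theta\alpha\ge c_n\theta\|\cZ\|/2.
\]
So $w=0$ forces $\sigma(\eps)=0$.
\end{proof}

\begin{Rem}
All three cases occur. Let $X$ be a geometrically ruled surface with a section $F$. Take $B=F+B'$, where $B'$ is a general $\Q$-divisor with small coefficients in a sufficiently positive ample class of degree one on the fibres. Then $(X,B)$ is a log smooth good minimal model with $\nu=1$. For every ample $H$, the number $h(F)-h(X)$ is a positive multiple of $F^2$. So for small $\eps$, the polarization $K+\eps H$ is uniformly K-stable if $F^2>0$, K-semistable but not uniformly K-stable if $F^2=0$, and K-unstable if $F^2<0$.
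\end{Rem}

\end{document}
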